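\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\begin{document}
\title[Quasi-free actions and the unilateral shift]{Quasi-free actions on $\cO_\infty$ and the unilateral shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Goldstein--Izumi theorem: a finite group has only one faithful quasi-free action on
$\cO_\infty$ up to conjugacy, and all its quasi-free actions on $\cO_\infty$ are asymptotically representable.
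The unitaries we need come from plane rotations in $\ell^2(\N)$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cO_\infty$ be the Cuntz algebra, the unital $C^*$-algebra that is universal for the relations
$s_i^*s_j=\delta_{ij}1$, $i,j\geq 1$.
The generators form an orthonormal basis of a Hilbert space $\cH\subset\cO_\infty$, whose inner product is determined by
$\eta^*\xi=\inpr{\xi}{\eta}1$.
Every unitary representation of a group $G$ in $\cH$ extends to an action on $\cO_\infty$, and the actions obtained
in this way are called \textit{quasi-free}.
In this note $G$ is always finite.

Goldstein and Izumi proved that all faithful quasi-free $G$-actions on $\cO_\infty$ are conjugate
\cite[Corollary 5.2]{GI}, and that every quasi-free $G$-action on $\cO_\infty$ is asymptotically representable
\cite[Theorem 6.2]{GI}.
Both results depend on \cite[Theorem 4.1]{GI}, an equivariant form of the Lin--Phillips uniqueness theorem \cite{LP}
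for homomorphisms from $\cO_\infty$.
Their argument uses the Rohlin property of a shift automorphism, an equivariant form of R{\o}rdam's theorem on $\cO_n$,
pure infiniteness of central sequence algebras, a tensor splitting theorem, and, for asymptotic representability,
a $KK$-theoretic uniqueness theorem of Izumi and Matui \cite{IM}.
Today one can also deduce conjugacy from Pimsner's $KK_G$-equivalence between $\C$ and $\cO_\infty$ \cite{P} and the
dynamical Kirchberg--Phillips theorem of Gabe and Szab\'o \cite{GS}, which in turn rests on equivariant stable uniqueness
and $\cO_2$-embedding theorems.
For extensions to infinite groups, see \cite{GS} and \cite[Section 7]{I}.

Our aim is to prove the conjugacy theorem (Theorem \ref{unique}) and asymptotic representability (Theorem \ref{asymp})
with none of these tools.
The only fact about $\cO_\infty$ that we use is its universal property.
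We first show that any two unital equivariant homomorphisms $\varphi,\psi$ from $\cO_\infty$ into an arbitrary unital
$G$-$C^*$-algebra $B$ are asymptotically unitarily equivalent by invariant unitaries (Theorem \ref{LP}).
This contains \cite[Theorem 4.1]{GI}, where $B$ is purely infinite and simple, the action on $B$ is outer, and the
equivalence is approximate.
For trivial $G$ the statement is known from work of Phillips \cite[Section 2.2]{Ph} and, for arbitrary $B$, of Gabe;
see the introduction of \cite{Pa}.
The splitting theorem for general Kirchberg algebras \cite[Theorem 5.1]{GI} is neither used nor reproved here.

The idea is as follows.
For any finitely many generators $s_i$, a recursion produces invariant isometries $z_0,z_1,\ldots$ in $B$ with orthogonal
ranges such that $\psi(s_i)z_k=z_{k+1}\varphi(s_i)$.
On these ranges $\psi(s_i)$ acts as $S\otimes\varphi(s_i)$, where $S$ is the unilateral shift.
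Since $S$ is asymptotically equivalent to $1\oplus S$, a copy of $\varphi$ splits off from $\psi$, and the complement
turns out not to depend on $\varphi$ (Theorem \ref{absorb}).
The equivalence of $\varphi$ and $\psi$ is a formal consequence.

Several ingredients are borrowed.
Splitting a unitary summand off the shift is classical (see \cite{St}), and the slow rotations in Lemma \ref{shift} are a
form of Berg's technique \cite{Be}.
Kishimoto \cite{K} used copies of the compact operators compatible with the shift in his work on the Rohlin property.
The recursion for $z_k$ is akin to Popescu's Poisson kernels \cite{Po}, and the complement mentioned above is an analogue
of the Fock representation with its vacuum removed, used in \cite{P}.
The manipulation of direct sums in Section 4 is of the kind used by Cuntz \cite{C} for infinite projections, and
Lemma \ref{Elliott} is Elliott's intertwining argument.

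We write $\N=\{0,1,2,\ldots\}$.
The standard basis of $\ell^2(\N)$ is $\{e_k\}$, and the corresponding matrix units in the compact operators $\K$ are
$\{E_{kl}\}$.
All homomorphisms between $C^*$-algebras preserve adjoints.

\section{Preliminaries for quasi-free actions}
A $G$-$C^*$-algebra is a $C^*$-algebra $B$ together with an action of $G$, and $B^G$ is its fixed point algebra.
Equivariant homomorphisms are called $G$-homomorphisms, and two actions are \textit{conjugate} if there is a bijective
$G$-homomorphism between the algebras.
Unital $G$-homomorphisms $\varphi,\psi:A\to B$ are \textit{$G$-asymptotically unitarily equivalent} if there is a norm
continuous path of unitaries $\{u(t)\}_{t\geq0}$ in $B^G$ with
$$\lim_{t\to\infty}\|u(t)\varphi(x)u(t)^*-\psi(x)\|=0,\quad x\in A.$$

Let $\alpha$ be a quasi-free action on $\cO_\infty$.
A \textit{Hilbert space in} a unital $C^*$-algebra $B$ is a closed subspace $\cL$ with $\cL^*\cL\subset\C1$.
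Its orthonormal systems are families of isometries with mutually orthogonal ranges.
By universality, every linear isometry $\cH\to\cL$ extends to a unital homomorphism $\cO_\infty\to B$, which is
equivariant if the isometry is.
The closed span $\cH^k$ of the products of $k$ elements of $\cH$ is a Hilbert space in $\cO_\infty$, and multiplication
identifies $\cH^{\otimes k}$ with it equivariantly. Here $\cH^0=\C1$.

We fix an orthogonal decomposition $\cH=\bigoplus_{m\in\N}\cH_m$ into nonzero finite dimensional invariant subspaces.
After a change of orthonormal basis, each generator $s_i$ belongs to one of them, say $\cH_{m(i)}$.

\begin{lemma}\label{isometries}
There are isometries $\{c_m\}_{m\in\N}$ in $\cO_\infty^G$ with mutually orthogonal ranges such that $s_i^*c_m=0$
whenever $m(i)\neq m$.
\end{lemma}

\begin{proof}
Let $n=\dim\cH_m$, and let $\zeta_m\in(\cH_m)^n$ be a totally antisymmetric unit vector.
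Then $\alpha_g(\zeta_m)=\det(\alpha_g|_{\cH_m})\zeta_m$, so the isometry $c_m=\zeta_m^{\#G}$ is invariant.
It is a linear combination of words beginning with a generator in $\cH_m$, which gives both orthogonality statements.
\end{proof}

We include a proof of the form of Elliott's intertwining that we need (cf.\ \cite[Corollary 2.3.4]{R}).

\begin{lemma}\label{Elliott}
Let $A$ and $B$ be separable unital $G$-$C^*$-algebras, all of whose unital $G$-endomorphisms are $G$-asymptotically
unitarily equivalent to the identity.
If there are unital $G$-homomorphisms $\varphi:A\to B$ and $\psi:B\to A$, then the two actions are conjugate.
\end{lemma}

\begin{proof}
Starting from $\varphi_0=\varphi$, we choose in turn a finite set $X_n\subset A$, a conjugate $\psi_n$ of $\psi$ by an
invariant unitary, a finite set $Y_n\subset B$, and a conjugate $\varphi_{n+1}$ of $\varphi$ by an invariant unitary.
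We take the sets increasing with dense unions, and with $\varphi_n(X_n)\subset Y_n$ and $\psi_n(Y_n)\subset X_{n+1}$.
The hypothesis, applied to $\psi\circ\varphi_n$ and $\varphi\circ\psi_n$, lets us arrange
$$\|\psi_n(\varphi_n(x))-x\|<2^{-n},\quad \|\varphi_{n+1}(\psi_n(y))-y\|<2^{-n}$$
for $x\in X_n$ and $y\in Y_n$.
Comparison with $\varphi_{n+1}(\psi_n(\varphi_n(x)))$ gives $\|\varphi_{n+1}(x)-\varphi_n(x)\|<2^{1-n}$ on $X_n$, and
likewise $\|\psi_{n+1}(y)-\psi_n(y)\|<2^{1-n}$ on $Y_n$.
Hence both sequences converge pointwise, and the limits are mutually inverse $G$-homomorphisms.
\end{proof}

\section{Equivariant absorption theorem}
In this section $\alpha$ is any quasi-free action on $\cO_\infty$, and $B$ is any unital $G$-$C^*$-algebra.
The $G$-$C^*$-algebra
$$B^\flat=C_b([0,\infty),B)/C_0([0,\infty),B)$$
contains $B$ as the constant functions.
We use the same symbol for a function and its class.
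For homomorphisms $\rho:\cO_\infty\to M_k(B^\flat)$ and $\sigma:\cO_\infty\to M_l(B^\flat)$, not necessarily unital,
we write $\rho\sim\sigma$ if there is an $l\times k$ matrix $V$ over $(B^\flat)^G$ with
$$V^*V=\rho(1),\qquad V\rho(x)V^*=\sigma(x),\quad x\in\cO_\infty.$$
Then $VV^*=\sigma(1)$, and $\sim$ is an equivalence relation.
It respects block diagonal sums, and permuting the summands of such a sum does not change its class.

Define a continuous path of isometries in $\cO_\infty^G$ by
$$y(t)=\sqrt{n+1-t}\;c_{n+1}+\sqrt{t-n}\;c_{n+2},\quad n\leq t\leq n+1,\ n\in\N.$$
By Lemma \ref{isometries},
\begin{equation}\label{far}
s_i^*y(t)=0\quad\text{if } t>m(i).
\end{equation}
Put $v(t)=y(t)c_0$ and $q(t)=1-v(t)v(t)^*$, so that $q(t)s_i=s_i$ for $t>m(i)$.
If $\psi:\cO_\infty\to B$ is a unital $G$-homomorphism, the elements $\psi(s_iq)$ are therefore isometries with mutually
orthogonal ranges in the corner $\psi(q)B^\flat\psi(q)$.
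They define a homomorphism
$$\psi':\cO_\infty\to B^\flat,\qquad \psi'(s_i)=\psi(s_iq),\quad \psi'(1)=\psi(q).$$

\begin{theorem}\label{absorb}
For all unital $G$-homomorphisms $\varphi,\psi:\cO_\infty\to B$, we have $\psi\sim\varphi\oplus\psi'$.
\end{theorem}

The proof transfers a lemma about a single operator to $B$.
Let $S$ be the unilateral shift, $Se_k=e_{k+1}$, and let $T=S+E_{00}-E_{10}$.
Thus $Te_0=e_0$, and $Te_k=e_{k+1}$ for $k\geq1$.

\begin{lemma}\label{shift}
There is a norm continuous path of unitaries $\{W(t)\}_{t\geq0}$ in $1+\K$ with
$\lim_{t\to\infty}\|W(t)^*SW(t)-T\|=0$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(1+t)$, $\theta_k=\min\{\varepsilon+k\varepsilon^5,\pi/2\}$, and $N=\lceil2\varepsilon^{-5}\rceil$.
Then $\theta_k=\pi/2$ for $k\geq N$.
Put $\xi_k=e_k$ and $\eta_{k+1}=e_{k+1}$ for $k\geq N$.
The relations
\begin{equation}\label{rotate}
\xi_k=\sin\theta_k\,e_k+\cos\theta_k\,\xi_{k+1},\qquad
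\eta_{k+1}=-\cos\theta_k\,e_k+\sin\theta_k\,\xi_{k+1}
\end{equation}
hold for $k\geq N$, and we take them as definitions for $k=N-1,\ldots,0$.
Each step rotates two vectors of the orthonormal basis $e_0,\ldots,e_k,\xi_{k+1},\eta_{k+2},\eta_{k+3},\ldots$.
Hence $We_0=\xi_0$ and $We_k=\eta_k$, $k\geq1$, define a unitary $W=W(t)\in1+\K$.
Increasing $N$ does not change $W$, so locally in $t$ we may keep $N$ fixed, and $W(t)$ is norm continuous.

Let $\delta=\sup_k\|S\xi_k-\xi_{k+1}\|$.
Apply $S$ to (\ref{rotate}), and compare the result with (\ref{rotate}) for $k+1$.
To pass from the former to the latter, we replace $S\xi_{k+1}$ by $\xi_{k+2}$, and then $\theta_k$ by $\theta_{k+1}$.
Since $e_{k+1}$ and $\xi_{k+2}$ are orthonormal, the second replacement costs at most $\varepsilon^5$.
Therefore
$$\delta\leq\delta\cos\varepsilon+\varepsilon^5,\qquad
\|S\eta_{k+1}-\eta_{k+2}\|\leq\delta+\varepsilon^5,\quad k\in\N.$$
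As $1-\cos\varepsilon\geq\varepsilon^2/3$, we get $\delta\leq3\varepsilon^3$.
Also $\inpr{\xi_0}{\xi_1}=\cos\varepsilon$, so
$$\|S\xi_0-\xi_0\|\leq\delta+\|\xi_1-\xi_0\|\leq4\varepsilon.$$
Finally, $S\eta_k=\eta_{k+1}$ for $k>N$, and $N\leq3\varepsilon^{-5}$.
Bounding the operator norm by the Hilbert--Schmidt norm, we obtain
\begin{align*}
\|SW-WT\|^2&\leq\|S\xi_0-\xi_0\|^2+\sum_{k=1}^N\|S\eta_k-\eta_{k+1}\|^2\\
&\leq16\varepsilon^2+16N\varepsilon^6\leq64\varepsilon.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorb}]
To bring in the generators continuously, we use the weights $r_i(t)=\min\{1,\max\{0,t-m(i)\}\}$.
Only finitely many of them are nonzero on any bounded interval.
Suppressing the variable $t$, we put $d=(1-\sum_ir_i^2s_is_i^*)^{1/2}$ and
\begin{equation}\label{recursion}
z_0=\psi(v),\qquad
z_{k+1}=\sum_ir_i\,\psi(s_i)z_k\varphi(s_i)^*+\psi(yc_{k+1})\varphi(d).
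\end{equation}
These are continuous functions of $t$.
Since $r_i$ depends only on $m(i)$, the sums over $i$ are unaffected by a change of orthonormal basis within each
$\cH_m$.
Hence $d$ is $G$-invariant, and by induction so is every $z_k$.

By (\ref{far}), the isometries $yc_0,yc_1,\ldots$, together with those $s_i$ for which $r_i\neq0$, have mutually
orthogonal ranges.
Thus $z_0^*z_l=\delta_{0l}1$ and
$$z_{k+1}^*z_{l+1}=\sum_ir_i^2\,\varphi(s_i)z_k^*z_l\varphi(s_i)^*+\delta_{kl}\varphi(d^2).$$
Induction gives $z_k^*z_l=\delta_{kl}1$ for all $k,l$.
So we have a pointwise norm continuous family of homomorphisms
$$\kappa=\kappa_t:\K\otimes B\to B,\qquad \kappa(E_{kl}\otimes b)=z_kbz_l^*.$$
With $W$ as in Lemma \ref{shift}, the formula
$$U=1+\kappa((W-1)\otimes1)$$
defines a continuous path of unitaries in $B^G$.

Fix $i$, and let $t\geq m(i)+1$.
Then $r_i=1$ and $ds_i=0$, so (\ref{far}) and (\ref{recursion}) yield
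$$\psi(s_i)z_k=z_{k+1}\varphi(s_i),\qquad z_{k+1}^*\psi(s_i)=\varphi(s_i)z_k^*,\qquad z_0^*\psi(s_i)=0.$$
In other words, for $x\in\K\otimes B$ we have
$$\psi(s_i)\kappa(x)=\kappa\big((S\otimes\varphi(s_i))x\big),\qquad
\kappa(x)\psi(s_i)=\kappa\big(x(S\otimes\varphi(s_i))\big).$$
Expanding the product, we find
$$U^*\psi(s_i)U=\psi(s_i)+\kappa\big((W^*SW-S)\otimes\varphi(s_i)\big).$$
This is within $\|W^*SW-T\|$ of
\begin{align*}
\psi(s_i)+\kappa\big((E_{00}-E_{10})\otimes\varphi(s_i)\big)
&=\psi(s_i)+z_0\varphi(s_i)z_0^*-\psi(s_i)z_0z_0^*\\
&=\psi(v)\varphi(s_i)\psi(v)^*+\psi(s_iq).
\end{align*}
By Lemma \ref{shift}, the error vanishes in $B^\flat$.
Consequently the invariant row $V=(U\psi(v),\,U\psi(q))$ satisfies $V^*V=(\varphi\oplus\psi')(1)$ and
$V(\varphi\oplus\psi')(s_i)V^*=\psi(s_i)$ for every $i$, which proves the theorem.
\end{proof}

\section{Equivariant Lin--Phillips theorem}
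The next result includes both \cite[Theorem 4.1]{GI} and \cite[Corollary 6.7]{GI}.

\begin{theorem}\label{LP}
Let a finite group $G$ act quasi-freely on $\cO_\infty$, and let $B$ be any unital $G$-$C^*$-algebra.
Then any two unital $G$-homomorphisms $\varphi,\psi:\cO_\infty\to B$ are $G$-asymptotically unitarily equivalent.
\end{theorem}

\begin{proof}
Theorem \ref{absorb} gives $\varphi\sim\psi\oplus\varphi'$, $\psi\sim\varphi\oplus\psi'$, and
$\varphi\sim\varphi\oplus\varphi'$.
Hence
$$\varphi\sim\psi\oplus\varphi'\sim(\varphi\oplus\psi')\oplus\varphi'
\sim(\varphi\oplus\varphi')\oplus\psi'\sim\varphi\oplus\psi'\sim\psi.$$
As $\varphi$ and $\psi$ are unital, this equivalence is implemented by a unitary in $(B^\flat)^G$.
Lift it to a bounded continuous function $f$, which takes values in $B^G$ after averaging over $G$.
Both $f(t)^*f(t)$ and $f(t)f(t)^*$ tend to $1$, so $f(t)$ is invertible for all $t\geq t_0$, for some $t_0$.
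The path $u(t)=f(t+t_0)|f(t+t_0)|^{-1}$ has the required properties.
\end{proof}

\section{Uniqueness theorem}
We can now prove the first theorem of Goldstein and Izumi.

\begin{theorem}\label{unique}
If $\alpha$ and $\gamma$ are faithful quasi-free actions of a finite group $G$ on $\cO_\infty$, then $\alpha$ is
conjugate to $\gamma$.
\end{theorem}

What remains is to find equivariant maps in both directions.
They are supplied by the classical Vandermonde argument for tensor powers of a faithful representation.

\begin{lemma}\label{regular}
If $\alpha$ is a faithful quasi-free action, there are isometries $\{x_g\}_{g\in G}$ in $\cO_\infty$ with mutually
orthogonal ranges such that $\alpha_g(x_h)=x_{gh}$.
\end{lemma}

\begin{proof}
Since $\cH$ is not a finite union of proper subspaces, we can choose $\xi\in\cH$ such that the vectors $\alpha_g(\xi)$
are distinct, and then $\eta\in\cH$ such that the numbers $\mu_g=\inpr{\alpha_g(\xi)}{\eta}$ are distinct.
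The element $a=\sum_{k=0}^{\#G-1}c_k\xi^k$ belongs to $\bigoplus_{k=0}^{\#G-1}c_k\cH^k$, which is an invariant Hilbert
space in $\cO_\infty$.
The matrix $\inpr{\alpha_g(a)}{c_k\eta^k}=\mu_g^k$ is invertible, so the vectors $\alpha_g(a)$ are linearly independent.
The representation on their span is thus equivalent, and hence unitarily equivalent, to the left regular representation.
Let $\{x_g\}$ correspond to the standard basis of $\ell^2(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The isometries $x_hc_j$, $h\in G$, $j\in\N$, span a Hilbert space in $\cO_\infty$ on which $\alpha$ is an infinite
multiple of the regular representation.
Every separable unitary representation of $G$ embeds in it, in particular $\gamma|_\cH$.
This gives a unital $G$-homomorphism $(\cO_\infty,\gamma)\to(\cO_\infty,\alpha)$, and by symmetry there is one in the
opposite direction.
Now apply Theorem \ref{LP} and Lemma \ref{Elliott}.
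\end{proof}

\section{Asymptotic representability}
We recall the following notion, due to Izumi (see \cite[Definition 6.1]{GI}).

\begin{definition}
Let $\alpha$ be a $G$-action on a unital $C^*$-algebra $A$.
We call $\alpha$ \textit{asymptotically representable} if there are norm continuous paths of unitaries
$\{u_g(t)\}_{t\geq0}$ in $A$, $g\in G$, such that for all $x\in A$ and $g,h\in G$ the three differences
\begin{gather*}
u_g(t)xu_g(t)^*-\alpha_g(x),\\
u_g(t)u_h(t)-u_{gh}(t),\qquad \alpha_g(u_h(t))-u_{ghg^{-1}}(t)
\end{gather*}
tend to $0$ in norm as $t\to\infty$.
\end{definition}

\begin{theorem}\label{asymp}
For a finite group $G$, all quasi-free $G$-actions on $\cO_\infty$ are asymptotically representable.
\end{theorem}

We construct an equivariant copy of $\cO_\infty$ on which the action is implemented exactly by a unitary representation
$w$, and then move this copy towards the identity by Theorem \ref{LP}.
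A representation similar to $w$ appears in the proof of \cite[Theorem 6.2]{GI}.

\begin{proof}
Paths for the induced action of $G/\ker\alpha$ also serve for $G$, so we may assume that the action $\alpha$ is faithful.
With $\{x_g\}$ as in Lemma \ref{regular}, put
$$w_g=\sum_{k\in G}x_{gk}x_k^*+1-\sum_{k\in G}x_kx_k^*,\qquad b=\frac{1}{\sqrt{\#G}}\sum_{k\in G}x_kw_k.$$
Then $w$ is a unitary representation of $G$, $b$ is an isometry, and
$$w_gx_h=x_{gh},\qquad \alpha_g(w_h)=w_{ghg^{-1}},\qquad \alpha_g(b)=bw_g^*.$$
The elements $a_{h,j}=x_hc_jbw_h^*$, $h\in G$, $j\in\N$, are isometries with mutually orthogonal ranges, and
$$\alpha_g(a_{h,j})=x_{gh}c_jbw_g^*w_{ghg^{-1}}^*=a_{gh,j}=w_ga_{h,j}w_g^*.$$
Thus $\alpha$ and $\Ad w$ agree on the Hilbert space they span, and act there as an infinite multiple of the regular
representation.
Embedding $\cH$ equivariantly in this space, we get a unital endomorphism $\rho$ of $\cO_\infty$ with
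$$\rho\circ\alpha_g=\alpha_g\circ\rho=\Ad w_g\circ\rho,\quad g\in G.$$

By Theorem \ref{LP}, there is a continuous path of unitaries $u(t)$ in $\cO_\infty^G$ such that
$\rho_t=\Ad u(t)\circ\rho$ converges pointwise to the identity.
Set $u_g(t)=u(t)w_gu(t)^*$.
The identities $u_g(t)u_h(t)=u_{gh}(t)$ and $\alpha_g(u_h(t))=u_{ghg^{-1}}(t)$ hold exactly.
Since $\Ad u_g(t)\circ\rho_t=\rho_t\circ\alpha_g$, we also have
$$\|u_g(t)xu_g(t)^*-\alpha_g(x)\|\leq\|x-\rho_t(x)\|+\|\rho_t(\alpha_g(x))-\alpha_g(x)\|\to0$$
for every $x\in\cO_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} Berg, I. D.
\textit{On approximation of normal operators by weighted shifts.}
Michigan Math. J. \textbf{21} (1975), 377--383.

\bibitem{C} Cuntz, J.
\textit{$K$-theory for certain $C^*$-algebras.}
Ann. of Math. (2) \textbf{113} (1981), 181--197.

\bibitem{GS} Gabe, J.; Szab\'o, G.
\textit{The dynamical Kirchberg--Phillips theorem.}
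Acta Math. \textbf{232} (2024), 1--77. arXiv:2205.04933.

\bibitem{GI} Goldstein, P.; Izumi, M.
\textit{Quasi-free actions of finite groups on the Cuntz algebra $\cO_\infty$.}
Tohoku Math. J. (2) \textbf{63} (2011), 729--749. Numbering as in arXiv:1012.0089.

\bibitem{I} Izumi, M.
\textit{Minimal compact group actions on $C^*$-algebras with simple fixed point algebras.}
arXiv:2405.03231.

\bibitem{IM} Izumi, M.; Matui, H.
\textit{$\mathbb{Z}^2$-actions on Kirchberg algebras.}
Adv. Math. \textbf{224} (2010), 355--400.

\bibitem{K} Kishimoto, A.
\textit{The Rohlin property for shifts on UHF algebras and automorphisms of Cuntz algebras.}
J. Funct. Anal. \textbf{140} (1996), 100--123.

\bibitem{LP} Lin, H.; Phillips, N. C.
\textit{Approximate unitary equivalence of homomorphisms from $\cO_\infty$.}
J. Reine Angew. Math. \textbf{464} (1995), 173--186.

\bibitem{Pa} Pagliero, M.
\textit{Unital embeddings of the Jiang--Su algebra are not unique.}
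arXiv:2610.02174.

\bibitem{Ph} Phillips, N. C.
\textit{A classification theorem for nuclear purely infinite simple $C^*$-algebras.}
Doc. Math. \textbf{5} (2000), 49--114.

\bibitem{P} Pimsner, M. V.
\textit{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb{Z}$.}
Free probability theory, 189--212, Fields Inst. Commun., 12, Amer. Math. Soc., 1997.

\bibitem{Po} Popescu, G.
\textit{Poisson transforms on some $C^*$-algebras generated by isometries.}
J. Funct. Anal. \textbf{161} (1999), 27--61.

\bibitem{R} R{\o}rdam, M.
\textit{Classification of nuclear, simple $C^*$-algebras.}
Encyclopaedia Math. Sci., 126, Springer, 2002.

\bibitem{St} Stampfli, J. G.
\textit{One-dimensional perturbations of operators.}
Pacific J. Math. \textbf{115} (1984), no.~2.

\end{thebibliography}
\end{document}
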